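# A short proof that conjugacy diameters of arithmetic Chevalley groups are linear in the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected Chevalley group of rank $n\ge2$ over the $S$-integers of a global field $K$. We give a short proof that $G$ has diameter at most $Cnk$ with respect to any $k$ generating conjugacy classes, where $C$ is an absolute constant. This strengthens Trost's bound $(D(K)+Ck)n$ and extends it to all root systems. We also prove lower bounds of the same order.

## 1. Results

Let $K$ be a global field, $S$ a finite non-empty set of places containing the archimedean ones, and $R$ the ring of $S$-integers. Let $\mathbf G$ be the simply connected Chevalley group scheme with irreducible root system $\Phi$ of rank $n\ge2$, and put $G=\mathbf G(R)$. We regard $B_2$ as $C_2$.

For $T\subset G$, let $\|g\|_T\in\mathbb N\cup\{0,\infty\}$ be the least number of conjugates of elements of $T\cup T^{-1}$ with product $g$. The *conjugacy diameter* $\Delta_k(G)$ is the supremum of $\|g\|_T$ over all $g\in G$ and all normally generating sets $T$ with $|T|\le k$.

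If $\Phi=C_2$ or $G_2$, let $\mathfrak q_1,\dots,\mathfrak q_{k_0}$ be the primes of $R$ with residue field $\mathbb F_2$. Otherwise put $k_0=0$. Throughout, $k\ge\max(1,k_0)$.

**Previous results.** Kędra, Libman and Martin [KLM] introduced $\Delta_k$. They proved a bound $O(n^2k)$ for special linear groups over number rings of class number one. Trost proved the symplectic analogue [T2], and a bound $C(\Phi,R)k$ for all types over number rings [T1]. The best result I know is his Theorem 1.2 in [T3]. It states that for $\Phi$ of type $A$, $C$, $E$, $F$ or $G$,
$$nk\le\Delta_k(G)\le (D(K)+Ck)\,n ,$$
where $C$ is absolute and $D(K)$ depends only on $K$.

**Theorem A.** *There is an absolute constant $C$ such that $\Delta_k(G)\le Cnk$ for all $K$, $S$, $\Phi$ and $k$.*

**Theorem B.** *We have $\Delta_k(G)\ge nk$, except possibly when $\Phi=E_8$, or when $\Phi=E_7$ and $\operatorname{char}K=2$. In these two cases $\Delta_k(G)\ge5k$.*

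Theorem A gives the full upper bound of [T3], with $D(K)=0$, and adds the types $B_n$ and $D_n$. It also answers the question posed as Conjecture 5.2 in [T3]: the supremum of $\Delta_k(\mathrm{SL}_{n+2}(\mathcal O_K))/k$ over all $k$ and all number fields $K$ grows only linearly in $n$.

**The two exceptions in Theorem B.** In these cases I do not obtain the constant stated in [T3]. That constant is not proved in [T3] either. The proof there treats only the upper bound. For the lower bound it refers to [KLM] and [T2, Theorem 3], which concern special linear and symplectic groups only. I do not know whether the bound $nk$ is true in the two excepted cases.

**Method.** The proof in [T3] places a congruence subgroup in a small ball and then works in a completion of $R$. It uses bounded generation over doubled rings, relative stability, the computation of congruence kernels, covering theorems over local rings, compactness arguments and long matrix calculations. None of these steps occurs below.

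We return to the older plan of [KLM]: bound the norms of root elements, then write every element as a product of $O(n)$ conjugates of root elements. The first step used to cost $O(nk)$. The new point is that it costs only $O(k)$. At most four commutators turn an element of an open Bruhat cell into a whole ideal of root elements. Since $R$ is a Dedekind domain, two well-chosen elements give ideals with sum $R$.

The one deep input is ordinary bounded generation by root elements, (BG) below. The proof in [T3] also cites this theorem.

## 2. Background

Write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The root subgroups are $X_\alpha=\{x_\alpha(r)\}$, and $W$ is the Weyl group. The subgroups of $G$ generated by the positive and the negative root elements are $U^+$ and $U^-$. "Prime" means non-zero prime ideal. **All constants in $O(\cdot)$ are absolute.**

**(BG)** [KPV, Theorem A] *For each $\Phi$ of rank at least $2$ there is a number $L(\Phi)$, independent of $K$ and $S$, such that every element of $G$ is a product of at most $L(\Phi)$ root elements.*

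We use the bound only in rank two, and put $L=\max\{L(A_2),L(C_2),L(G_2)\}$. The remaining inputs are textbook facts; see [St] and [C].

**(F1)** Root elements satisfy Chevalley's commutator formula. Each $\sigma\in W$ has a representative in $\mathbf G(\mathbb Z)$ conjugating $x_\alpha(r)$ to $x_{\sigma\alpha}(\pm r)$. An element of $U^+$ is a product of one root element for each positive root, in any prescribed order.

**(F2)** For a finite field $F$, the group $\mathbf G(F)$ is generated by root elements. By the Chinese remainder theorem, $G\to\prod_{\mathfrak p\in\Sigma}\mathbf G(R/\mathfrak p)$ is therefore onto for every finite set $\Sigma$ of primes.

**(F3)** Modulo its centre, $\mathbf G(F)$ is non-abelian simple, except for $\mathrm{Sp}_4(\mathbb F_2)$ and $G_2(\mathbb F_2)$. Each of these two groups has trivial centre and exactly one proper non-trivial normal subgroup, which has index $2$.

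Consequently, if $t\in\mathbf G(F)$ is non-central, the normal subgroup $N$ generated by the commutators $[t,h]$ satisfies $NB=\mathbf G(F)$, where $B$ is a Borel subgroup. Indeed, $B$ contains the centre, and in the two exceptions it contains a Sylow $2$-subgroup.

**(F4)** Let $\theta$ be the highest root, and let $w$ represent the reflection in $\theta$. The *degree* $\langle\mu,\theta^\vee\rangle$ of a root $\mu\ne\pm\theta$ is $0$ or $\pm1$. The roots of non-negative degree define a parabolic subgroup scheme $P$, which normalises $X_\theta$. The roots of positive degree define its unipotent radical $V$. The group $X_\theta$ is central in $V$, and $V/X_\theta$ is abelian. The map
$$V\times P\to\mathbf G,\qquad (v,p)\mapsto vwp,$$
is an open immersion [C, Theorem 4.1.7].

By the Bruhat decomposition, the double cosets of $P(F)$ in $\mathbf G(F)$ correspond to the $W$-orbits on ordered pairs of long roots. **Their number is at most an absolute constant $d$.** This is because there are only five exceptional systems, and in a classical system a pair of roots involves at most four coordinates.

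Finally, we fix two roots $\beta$ and $\delta$.

- If $\Phi\ne C_n$, they are long roots with $\beta+\delta=\theta$. They span a subsystem $A_2$.
- If $\Phi=C_n$, then $\theta=2e_1$, and we take $\beta=e_1+e_2$ and $\delta=-2e_2$. Thus $2\beta+\delta=\theta$.

In both cases $\beta$ and $\theta-\beta$ have degree $1$, and $X_\theta$ commutes with $X_\beta$ and $X_\delta$.

## 3. The norms of root elements

In this section $T\subset G$ has at most $k$ elements and satisfies

$$\text{for each prime }\mathfrak p,\text{ some }t\in T\text{ has non-central image in }\mathbf G(R/\mathfrak p).\tag{$*$}$$

Every normally generating set satisfies $(*)$. We write $\|\cdot\|=\|\cdot\|_T$, and often use $\|[g,h]\|\le2\|g\|$ for $g,h\in G$.

The first lemma reaches the open cell at finitely many primes at once. Commutators are also used to treat several primes simultaneously in [T3, §4].

**Lemma 1.** *For every finite set $\Sigma$ of primes there is $g\in G$ with $\|g\|\le2dk$ whose image lies in $wP(R/\mathfrak p)$ for every $\mathfrak p\in\Sigma$.*

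*Proof.* Fix $\mathfrak p$, put $F=R/\mathfrak p$, and take $t\in T$ with non-central image in $\mathbf G(F)$. The set
$$Y=\{\,{}^at\cdot{}^bt^{-1}: a,b\in\mathbf G(F)\}$$
contains $1$ and is closed under conjugation and inversion. So the sets $Y^jP(F)$ form an increasing chain of unions of double cosets of $P(F)$. The chain is constant as soon as two consecutive terms agree. Hence, by (F3),
$$Y^dP(F)=\langle Y\rangle P(F)=\mathbf G(F).$$
In particular, $Y^d$ meets $wP(F)$.

Now consider
$$g=\prod_{t\in T}\ \prod_{j=1}^d\ {}^{a_{t,j}}t\cdot{}^{b_{t,j}}t^{-1}.$$
Modulo any one $\mathfrak p\in\Sigma$ we can choose the conjugating elements so that $g\in wP(R/\mathfrak p)$: use the above for one suitable $t$, and take all other conjugating elements to be $1$. By (F2), these choices lift simultaneously to $G$. ∎

The idea of working in an open cell and clearing denominators comes from the study of normal subgroups; compare Stepanov [Sp].

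**Lemma 2.** *For every finite non-empty set $\Sigma$ of primes there is $a\in R$, lying in no $\mathfrak p\in\Sigma$, with the following property. For every $r\in R$, the coset $x_\beta(ar)X_\theta(K)$ contains an element of $G$ of norm at most $32dk$.*

*Proof.* Take $g$ from Lemma 1. Let $R'\subset K$ be the localisation of $R$ at the complement of $\bigcup_{\mathfrak p\in\Sigma}\mathfrak p$. The morphism $g\colon\operatorname{Spec}R'\to\mathbf G$ sends every closed point into the open subscheme $VwP$, so it factors through $VwP$. Thus $g=vwp$ with $v\in V(R')$ and $p\in P(R')$.

Since $p$ normalises $X_\theta$ and $v$ centralises it, there is a unit $u$ of $R'$ with
$$[g,x_\theta(1)]={}^vy_0,\qquad y_0=x_{-\theta}(u)\,x_\theta(-1).$$

For a root $\mu$ of degree $1$, the commutator formula gives ${}^vx_\mu(s)=x_\mu(s)x_\theta(c_\mu s)$, with $c_\mu\in R'$ independent of $s$. Choose a common denominator $s\in R\cap R'^\times$ of $u$, $c_\beta$ and $c_{\theta-\beta}$. Then ${}^vx_\beta(s)$, ${}^vx_{\theta-\beta}(s)$ and ${}^vx_\theta(r)=x_\theta(r)$ all lie in $G$. Put
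$$y_1=[y_0,x_\beta(s)],\qquad y_2=[y_1,x_\theta(r)],\qquad y_3=[y_2,x_{\theta-\beta}(s)].$$
Then ${}^vy_i\in G$ and $\|{}^vy_i\|\le2^{i+1}\|g\|\le32dk$ for $i\le3$. Also $y_1=[x_{-\theta}(u),x_\beta(s)]$, because $X_\theta$ commutes with $X_\beta$.

If $\Phi\ne C_n$, the commutator formula gives
$$y_1=x_{-\delta}(\pm us),\qquad y_2=x_\beta(\pm usr).$$
If $\Phi=C_n$, then $X_\theta$ also commutes with $X_{-\delta}$, and the formula gives
$$\begin{aligned}
y_1&=x_{-\beta-\delta}(\pm us)\,x_{-\delta}(\pm us^2),\\
y_2&=x_{-\delta}(\pm u^2s^2r)\,x_\beta(\pm usr),\\
y_3&\in x_\beta(\pm u^2s^3r)\,X_\theta(K).
\end{aligned}$$
The signs do not depend on $r$, and $v$ acts trivially on $V/X_\theta$. So ${}^vy_2$ with $a=\pm us$ works in the first case, and ${}^vy_3$ with $a=\pm u^2s^3$ works in the second. ∎

**Corollary 3.** *For all $r,s\in R$ we have $\|[x_\beta(r),x_\delta(s)]\|\le128dk$.*

*Proof.* Apply Lemma 2 to any $\Sigma$, obtaining $a_1\ne0$. Apply it again to a set containing the finitely many primes that divide $a_1$, obtaining $a_2$. Then $a_1R+a_2R=R$.

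Writing $r=a_1r_1+a_2r_2$, we find an element $y\in G\cap x_\beta(r)X_\theta(K)$ with $\|y\|\le64dk$. Since $X_\theta$ commutes with $X_\delta$, we have $[x_\beta(r),x_\delta(s)]=[y,x_\delta(s)]$. ∎

Call an element *small* if it lies in $[G,G]$ and has norm $O(k)$. Write $g\approx h$ if $gh^{-1}$ is small. Smallness is preserved by inversion, conjugation, products of boundedly many factors, and commutators with arbitrary elements of $G$. So a bounded number of relations $\approx$ may be chained or multiplied.

For $\Phi=C_2$ or $G_2$, (F2) and (F3) give surjections $\varphi_i\colon G\to\mathbf G(R/\mathfrak q_i)\to\mathbb F_2$. Let $\varphi=(\varphi_i)\colon G\to\mathbb F_2^{k_0}$.

**Proposition 4.**

(a) *If $\Phi\ne C_2,G_2$, every root element is small.*

(b) *If $\Phi=C_2$ or $G_2$, every element of $\ker\varphi$ is small. Moreover, $\varphi_i(x_\gamma(s))=s\bmod\mathfrak q_i$ when $\gamma$ is a long root of $C_2$ or a short root of $G_2$.*

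*Proof.* If $\Phi\ne C_n$, then $[x_\beta(r),x_\delta(1)]=x_\theta(\pm r)$. So all long root elements are small, by Corollary 3 and (F1). This settles the simply laced types.

In the other types, let $\alpha$ (short) and $\lambda$ (long) form a base of a subsystem $C_2$ or $G_2$. In type $C_n$ take $(\alpha,\lambda)=(\beta,\delta)$. Then $[x_\alpha(r),x_\lambda(s)]$ is small: by Corollary 3 in type $C_n$, and otherwise because $x_\lambda(s)$ is small. Put $\gamma=2\alpha+\lambda$. Expanding the commutator gives
$$x_{\alpha+\lambda}(\pm rs)\,x_\gamma(\pm r^2s)\approx1\qquad(r,s\in R),\tag{1}$$
with signs independent of $r$ and $s$. In type $G_2$ we have dropped two long root factors, which are small.

*Types $B_n$ ($n\ge3$) and $F_4$.* Here $\gamma$ is long, so (1) shows that short root elements are small too.

*Type $C_n$ ($n\ge3$).* By (1), $x_{e_1-e_2}(\pm s)x_{2e_1}(\pm s)$ is small. Its commutator with $x_{e_2-e_3}(1)$ is $x_{e_1-e_3}(\pm s)$. So short root elements are small, and by (1) long ones are too. This completes (a).

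*Types $C_2$ and $G_2$.* Comparing (1) for the pairs $(r,s)$ and $(1,rs)$ shows that $x_\gamma((r^2-r)s)$ is small. Let $J=\mathfrak q_1\cdots\mathfrak q_{k_0}$. Take any $r_1\in R\setminus\{0,1\}$. Choose $r_2$ so that $r_2\in\mathfrak q_i\setminus\mathfrak q_i^2$ for all $i$, and $r_2\not\equiv0,1$ modulo every other prime dividing $r_1^2-r_1$. Then
$$J=(r_1^2-r_1)R+(r_2^2-r_2)R,$$
so $x_\gamma(s)$ is small for every $s\in J$.

Next take $r=1$ in (1) and conjugate by $W$. This gives $x_\mu(s)\approx x_{\mu'}(\pm s)$ for any two roots of $C_2$ at angle $45^\circ$, and for any two short roots of $G_2$ at angle $60^\circ$. Going round the circle, we see that every root element is $\approx$ an element of $X_\gamma(R)$; recall that long root elements of $G_2$ are $\approx1$. By (BG), every $g\in G$ satisfies $g\approx x_\gamma(s)$ for some $s\in R$.

Small elements lie in $[G,G]$, so $\varphi_i(g)=\varphi_i(x_\gamma(s))$. As $\varphi_i$ is onto and factors through $\mathbf G(R/\mathfrak q_i)$, this forces $\varphi_i(x_\gamma(s))=s\bmod\mathfrak q_i$. If $\varphi(g)=0$, then $s\in J$, and so $g$ is small. ∎

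## 4. Proof of Theorem A

**Lemma 5.** *Every element of $G$ is a product of at most $30Ln$ conjugates of root elements.*

*Proof.* We first show, by Tavgen's rank reduction [Ta], that $Z=(U^+U^-)^L$ equals $G$.

Let $\alpha$ be a simple root. Let $\Psi$ be the rank two subsystem spanned by $\alpha$ and a neighbour of $\alpha$ in the Dynkin diagram. By (BG), the group $H$ generated by the root elements of $\Psi$ equals $(U_\Psi^+U_\Psi^-)^L$. We have $U^\pm=U_\Psi^\pm N^\pm$, where $N^\pm$ is generated by the root elements of $\Phi^\pm\setminus\Psi$ and is normalised by $H$. Hence $Z=H(N^+N^-)^L$.

So $Z$ is stable under left multiplication by $X_{\pm\alpha}(R)$. As $\alpha$ runs over the simple roots, these groups generate all root elements, and hence $G$. Therefore $Z=G$.

Since $U^-$ is conjugate to $U^+$, it remains to write each element of $U^+$ as a product of at most $15n$ conjugates of root elements. In the exceptional types $|\Phi^+|\le15n$, so (F1) suffices.

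In a classical type, the positive roots consist of at most $2n$ *rows* $\{e_i+\epsilon e_j:j>i\}$, with $i$ and $\epsilon=\pm1$ fixed, and at most $n$ further roots. Each row is the first row of a subsystem of type $A$. In terms of matrix units,
$$1+\sum_{j\ge2}r_jE_{1j}=(1+r_2E_{12})\,\Big[\,1+E_{12},\ 1+\sum_{j\ge3}r_jE_{2j}\Big].$$
So a product of root elements from one row is a product of three conjugates of root elements. By (F1), $7n$ conjugates suffice for $U^+$. ∎

Now let $T$ normally generate $G$, with $|T|\le k$, and let $g\in G$.

If $\Phi\ne C_2,G_2$, then Lemma 5 and Proposition 4(a) give $\|g\|_T=O(nk)$.

If $\Phi=C_2$ or $G_2$, then $\varphi(T)$ spans $\mathbb F_2^{k_0}$. So $g$ is a product of at most $k$ elements of $T$ and one element of $\ker\varphi$. Proposition 4(b) gives $\|g\|_T=O(k)$. This proves Theorem A. ∎

## 5. Proof of Theorem B

We follow the method of [KLM] and [T2]. Let $\gamma$ be a long root, or a short root if $\Phi=G_2$. For a finite field $F$, let $\ell(F)$ be the least $m$ such that every element of $\mathbf G(F)$ is a product of $m$ conjugates of elements of $X_\gamma(F)$.

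Take distinct primes $\mathfrak p_1,\dots,\mathfrak p_k$ with large residue fields, of odd characteristic if $\operatorname{char}K\ne2$. Choose $a_1,\dots,a_k\in R$ with sum $1$ such that, modulo $\mathfrak p_j$ and modulo $\mathfrak q_j$, the element $a_i$ is $1$ if $i=j$ and $0$ otherwise. To do so, choose $a_1,\dots,a_{k-1}$ by the Chinese remainder theorem and put $a_k=1-\sum_{i<k}a_i$. This uses $k\ge k_0$.

The set $T=\{x_\gamma(a_1),\dots,x_\gamma(a_k)\}$ satisfies $(*)$. In types $C_2$ and $G_2$, the set $\varphi(T)$ also spans $\mathbb F_2^{k_0}$. So $T$ normally generates $G$, by Proposition 4.

By (F2), there is $g\in G$ whose image modulo each $\mathfrak p_i$ needs $\ell(R/\mathfrak p_i)$ factors. Only the $i$-th element of $T$ is non-trivial modulo $\mathfrak p_i$. So every word for $g$ contains at least $\ell(R/\mathfrak p_i)$ conjugates of that element or its inverse. Hence
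$$\Delta_k(G)\ge\sum_{i=1}^k\ell(R/\mathfrak p_i).\tag{2}$$

To bound $\ell(F)$, use the natural representation in the classical types and the smallest non-trivial complex representation in the exceptional types, each with an integral form. Let $\nu$ be its number of non-zero weights. Let $\rho$ be the rank of $x_\gamma(1)-1$ over $\mathbb Q$. Over any field, $x_\gamma(s)-1$ has rank at most $\rho$.

| $\Phi$ | $A_n$ | $B_n,D_n$ | $C_n$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $\nu$ | $n+1$ | $2n$ | $2n$ | 6 | 24 | 27 | 56 | 240 |
| $\rho$ | 1 | 2 | 1 | 4 | 6 | 6 | 12 | 58 |
| $\lceil\nu/\rho\rceil$ | $n+1$ | $n$ | $2n$ | 2 | 4 | 5 | 5 | 5 |

For large $F$ there is a torus element $h\in\mathbf G(F)$ on which no non-zero weight takes the value $1$. Then $\operatorname{rank}(h-1)\ge\nu$. Since $g\mapsto\operatorname{rank}(g-1)$ is subadditive and invariant under conjugation, $\ell(F)\ge\lceil\nu/\rho\rceil$.

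By (2), this proves Theorem B, except that we must still raise $5$ to $6$ for $E_6$, and to $7$ for $E_7$ in odd characteristic.

### The constants for $E_6$ and $E_7$

Eigenvalues refer to the representations of dimensions $27$ and $56$, and are counted with algebraic multiplicity.

**Lemma 6.** *Let $(\Phi,\Psi,m)$ be $(E_6,D_4,4)$ or $(E_7,A_2,3)$, and let $\mathbf H\subset\mathbf G$ be the subsystem subgroup of type $\Psi$. Over an algebraically closed field, a product of $m$ conjugates of root elements has the same eigenvalues as some element of the maximal torus of $\mathbf H$.*

*Proof.* The map from that torus to characteristic polynomials is a finite morphism of $\mathbb Z$-schemes, so its image is closed. The assertion is therefore a closed condition on the irreducible scheme $(\mathbf G\times\mathbb A^1)^m$ parametrising such products. It suffices to prove it for generic tuples over $\mathbb C$.

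Let $\mathcal C$ and $\mathcal C_H$ be the classes of non-trivial root elements in $\mathbf G(\mathbb C)$ and $\mathbf H(\mathbb C)$. We show that the conjugation map $\mathbf G(\mathbb C)\times\mathcal C_H^m\to\mathcal C^m$ is dominant.

Decompose the Lie algebra as $\mathfrak g=\mathfrak h\oplus\bigoplus M$, with each $M$ an irreducible $\mathbf H$-module. The tangent space of $\mathcal C$ at $c$ is $(1-c)\mathfrak g$. So the differential at $(1,c_1,\dots,c_m)$ is onto provided that each map
$$M\to\bigoplus_{i=1}^m(1-c_i)M,\qquad x\mapsto((1-c_i)x)_i,$$
is onto.

Roots outside $\Psi$ pair with coroots of $\Psi$ to $0$ or $\pm1$, so a non-trivial $M$ is minuscule. For $D_4$ it has dimension $8$, and $1-c_i$ has rank $2$ on it. For $A_2$ it has dimension $3$, and $1-c_i$ has rank $1$. Source and target thus have the same dimension. We need only that the $c_i$ have no common non-zero fixed vector in $M$.

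For each $M$ this is a non-empty open condition on the irreducible variety $\mathcal C_H^m$. For $A_2$, take $1+E_{12}$, $1+E_{23}$ and $1+E_{31}$. For $D_4$, take $x_{\pm(e_1-e_2)}(1)$ and $x_{\pm(e_3-e_4)}(1)$, up to triality. So a generic tuple satisfies all these conditions. ∎

**Type $E_6$.** Take $s\in F^\times$ of order greater than $4$. The value $h$ of the cocharacter $3\varpi_1^\vee$ at $s$ is diagonal, with eigenvalues $s^4,s,s^{-2}$ of multiplicities $1,16,10$.

Suppose $\ell(F)\le5$. Then, for some conjugate $c$ of a root element, $hc$ is a product of four such conjugates. Since $\operatorname{rank}(c-1)\le6$, the element $hc$ has the eigenvalue $s$ at least $10$ times and $s^{-2}$ at least $4$ times. Its eigenvalues are symmetric under inversion, by Lemma 6 and because $-1\in W(D_4)$. This gives at least $28$ eigenvalues in dimension $27$, a contradiction. So $\ell(F)\ge6$.

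**Type $E_7$, $\operatorname{char}F\ne2$.** By Lemma 6, a product of three conjugates of root elements has the eigenvalues $1$ (twenty times) and $u_1^{\pm1},u_2^{\pm1},u_3^{\pm1}$ (six times each), where $u_1u_2u_3=1$. So $-1$ occurs at most $24$ times. If it occurs at least $20$ times, then the $u_i$ are $-1,-1,1$, and $1$ occurs $32$ times.

Suppose $\ell(F)\le6$. The centre of $\mathbf G(F)$ contains the scalar $-1$, so $a=-b$ for two such triple products $a$ and $b$. Since $b$ has the eigenvalue $1$ at least $20$ times, $a$ has $-1$ at least $20$ times. Hence $a$ has the eigenvalue $1$ exactly $32$ times. Then $b$ has $-1$ exactly $32$ times, a contradiction. So $\ell(F)\ge7$.

Together with (2), this completes the proof of Theorem B. ∎
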